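\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Unlabeled Disc Reconfiguration with Fewer Straight-Line Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many moves are needed to bring $n$ congruent discs in the plane from a start packing to a target packing. A move translates one disc along a straight segment without collisions, and any disc may end at any target. Since the work of Abellanas et al.\ (2006), the best known upper bound has been $2n-1$, obtained by moving all discs but one far away and back. The best known lower bound is $\lfloor 5n/3\rfloor-1$, and it has remained open whether the factor $2$ can be improved at all.

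We prove that it can: there is an absolute constant $c>0$ such that $(2-c)n$ moves always suffice. We assume neither separation nor general position. This distinguishes the unlabeled problem from the labeled one, where $2n$ moves are sometimes necessary.
\end{abstract}

\section{Introduction}

Rearranging identical objects is a basic task in warehouses, in assembly, and in the coordination of robot teams. When each operation has a fixed overhead, the natural cost of a rearrangement is the number of operations. In the \emph{translation model}, the objects are congruent discs in the plane, and one operation, a \emph{move}, takes a single disc along a straight segment while the others stand still. In the \emph{labeled} problem every disc has its own target. In the \emph{unlabeled} problem, which is our subject, the targets only have to be filled.

Two moves per disc are always enough. One carries the discs far away, outermost first, and brings them back in a suitable order. To do better by a constant factor, a constant fraction of the discs must go straight from a start to a target, and few discs may pay for this with a third move. The difficulty comes from discs that touch or nearly touch. Such discs can obstruct each other on the way to every target, and they can form long walls that can be dismantled only from their ends. We show that a constant fraction of the moves can nevertheless be saved on every instance.

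\paragraph{Related work.}
Abellanas et al.~\cite{coins} showed that $2n-1$ moves suffice for unlabeled congruent discs and that $\lfloor 8n/5\rfloor$ are sometimes necessary. For labeled discs they showed that $2n$ is tight. Dumitrescu and Jiang~\cite{dj} raised the unlabeled lower bound to $\lfloor 5n/3\rfloor-1$ and proved that minimizing the number of moves is NP-hard. To our knowledge the upper bound has not been improved; see the surveys in~\cite{mover,space}.

More is known when moves are more powerful. If a disc may slide along any curve, then $3n/2+o(n)$ moves suffice, as shown by Bereg, Dumitrescu and Pach~\cite{sliding}. If it may be lifted out of the plane, then $n+o(n)$ moves suffice~\cite{lifting}. These plans do not carry over to translations, since one sliding or lifting move may take several straight moves to imitate. Halperin et al.~\cite{space} showed that $n$ straight moves suffice if the whole target packing may first be shifted far enough in a generic direction. In our problem the targets are fixed.

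We use several known ideas. Removing discs in the order of a generic direction and parking them far away is the basis of the $2n-1$ bound~\cite{coins}. Separating many starts from many targets by a line is the first step in~\cite{sliding}, and we iterate it in the manner of the same-type lemma~\cite{bv}. In Lemma~\ref{lem:reservoir} we read off the flow across an edge from the total charge on one side of it, as is done for unlabeled reconfiguration on trees~\cite{separation,grids}.

\paragraph{Contributions.}
We prove that $(2-c)n$ moves always suffice, for an absolute constant $c>0$ (Theorem~\ref{thm:main}). The constant is extremely small, and we do not determine its best value.

Section~\ref{sec:defs} fixes the notation. In Section~\ref{sec:parking} we remove a first obstacle: a disc parked far away in one direction can normally return only from that direction. We show that, on a constant fraction of the instance, discs may leave and return in unrelated directions at no cost.

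In Section~\ref{sec:aligned} we pass to a subinstance in which all segments from starts to targets are nearly parallel. An averaging argument then finds linearly many direct moves, with one exception. In the exceptional case, nearly all discs of the subinstance lie on long, nearly circular strands centered at one target, and neighbors on a strand block each other.

Section~\ref{sec:strands} treats this case. We spend a few extra moves to cut the packing into blocks. Inside each block we push some rows back by a tiny amount. This frees the discs of the other rows, which then reach their targets in one move.

\section{Definitions and notation}\label{sec:defs}

Discs are open and have diameter $1$, and we identify a disc with its center. A \emph{packing} is a finite set of points at pairwise distances at least $1$. A disc \emph{blocks} a segment if its center is at distance less than $1$ from the segment. A \emph{move} takes a disc along a segment that no other disc blocks. An \emph{instance} of size $n$ is a pair $(S,T)$ of packings with $n$ points each; the two may overlap. A \emph{plan} is a sequence of moves that turns $S$ into $T$.

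\paragraph{Constants.}
Let $K$ be a sufficiently large absolute constant, and put
\[
H=K^2,\qquad \delta=H^{-9},\qquad L_0=H^{20}.
\]
Fix an even integer $r$ such that $\gamma=2\pi/r\le H^{-2}$. The constants hidden in $O(\cdot)$ do not depend on $K$.

\paragraph{Directions.}
A direction is a unit vector. A direction $d$ is \emph{generic} for a packing if the values $\ip{p}{d}$ of its points are distinct. The \emph{$d$-order} lists the points by decreasing $\ip{p}{d}$. For the given instance we fix a \emph{net} of $r$ equally spaced directions, all generic for $S$ and for $T$. The net is closed under negation.

A disc $p$ can \emph{escape} in direction $d$ if every other disc $q$ either satisfies $\ip{q-p}{d}<0$ or is at distance more than $1$ from the line $p+\R d$. This is an open condition on $d$. The first disc in the $d$-order can escape in direction $d$. So any initial part of the $d$-order can be taken away one disc at a time, which we call \emph{peeling} in direction $d$.

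\paragraph{Links and chains.}
Let $\Gamma$ be a closed arc of directions of length at most $11^\circ$, and choose coordinates in which it contains the positive $x$-direction. Two discs of a packing form a \emph{link} if their distance is at most $1.1$ and their difference is perpendicular to a direction in $\Gamma$. Links are nearly vertical. A disc has at most one \emph{upper partner} and at most one \emph{lower partner}, since two partners on the same side would overlap. Hence the links partition the packing into paths, possibly single discs, which we call \emph{chains}.

\begin{lemma}\label{lem:link}
Let $d,u\in\Gamma$, and let $p,q$ be discs of a packing with $\ip{q-p}{d}<0\le\ip{q-p}{u}$. Suppose that $q$ is within distance $1$ of the line $p+\R u$. Then $q$ is the upper partner of $p$ if $u$ is counterclockwise from $d$, and the lower partner otherwise.
\end{lemma}
\begin{proof}
The vector $q-p$ is perpendicular to a direction between $d$ and $u$. Its distance from the line is therefore at least $|pq|\cos 11^\circ$, which gives $|pq|<1.1$. The signs of the two inner products determine the side.
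\end{proof}

\paragraph{Windows.}
The \emph{window} $W(pq)$ of two discs is the open slab bounded by the lines through $p$ and $q$ perpendicular to $pq$. The disc $q$ can block a segment $px$ only if $\ip{x-p}{q-p}>0$. This has two consequences.
\begin{itemize}
\item[(W1)] If $x\notin W(pq)$ and $|px|\le|qx|$, then $q$ does not block $px$.
\item[(W2)] If $q$ blocks $px$ and $p$ blocks $qx$, then $x\in W(pq)$.
\end{itemize}

\section{Parking discs far away}\label{sec:parking}

An \emph{exit} in direction $d$ deletes a disc that can escape in direction $d$. An \emph{entry} from direction $d$ is an exit reversed in time. A \emph{relaxed plan} turns the start packing into the target packing by a sequence of \emph{steps}. Each step is a move, or an exit or entry in a net direction, and no disc may both enter and exit. The directions of the exits need not match those of the entries. The \emph{gain} of a relaxed plan with $\ell$ steps for an instance of size $m$ is $2m-\ell$.

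In this section we show that a gain on a suitable subinstance is a gain for the original problem. The tool is a way of peeling in which some discs can be switched between two neighboring directions.

\begin{lemma}\label{lem:switch}
Let $a,b$ be consecutive net directions, let $k\ge1$, and let $P\subseteq S$ have at least $12k$ discs. There are a set $P'\subset P$ of $k$ discs, directions $d^-,d^+$ generic for $T$, and numbers $n^-,n^+$ with the following property. For every $j\in\{0,\dots,k\}$, the packing $P$ can be reduced to $P'$ by at most two moves together with $k-j$ exits in direction $a$, $j$ exits in direction $b$, $n^-$ exits in direction $d^-$, and $n^+$ exits in direction $d^+$.
\end{lemma}
\begin{proof}
Assume that $b$ is counterclockwise from $a$, and take links with respect to the arc from $a$ to $b$. For a generic direction $d$ on this arc, let $A(d)$ be the set of discs that can escape in direction $a$ once their predecessors in the $d$-order are gone. Define $B(d)$ likewise for $b$. By Lemma~\ref{lem:link}, a disc outside $A(d)$ precedes its lower partner, and a disc outside $B(d)$ precedes its upper partner. Each link accounts for at most one such event, so
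\[
|A(d)|+|B(d)|\ge|P|.
\]
Moreover $A(a)=B(b)=P$. The finitely many non-generic directions cut the arc into intervals, on each of which the order is constant. Consider the first interval on which $|B(d)|\ge|P|/2$. If it contains $a$, put $d^-=d^+=a$. Otherwise take $d^+$ in this interval and $d^-$ in the previous one, both generic for $T$. In either case $|A(d^-)|\ge|P|/2$ and $|B(d^+)|\ge|P|/2$.

Let $I$ be a set of consecutive discs in the $d^+$-order, and suppose that all earlier discs are gone. Clearly $I$ can be removed by exits in direction $d^+$, and any of its discs in $B(d^+)$ may use direction $b$ instead. We claim that $I$ can also be removed by exits in direction $d^-$ and at most one move, in such a way that any of its discs in $A(d^-)$, with at most one exception, may use direction $a$ instead.

This is clear if $d^-=d^+$. Otherwise let $d^*$ be the non-generic direction between the two. Both orders sort the discs by decreasing \emph{level} $\ip{p}{d^*}$. Within a level, the $d^+$-order runs from top to bottom and the $d^-$-order from bottom to top. Remove $I$ in the $d^-$-order. When it is the turn of $p$, all other discs present follow $p$ in the $d^-$-order, unless $p$ lies in the last level that meets $I$. In that case, the discs of this level that lie below $I$ are present as well. If $p$ is not the lowest disc of $I$ in this level, these discs are at distance at least $2$ from $p$. They are then at distance at least $2\cos\gamma>1$ from the lines through $p$ in directions $a$ and $d^-$, and do no harm. The lowest disc can move in direction $d^*$, since no remaining disc has a higher level. It moves far enough to be able to exit in direction $d^-$. This proves the claim.

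Let $P'$ be the last $k$ discs of the $d^+$-order, and let $J$ be the $k$ discs just before them. The discs before $J$ include at least $4k$ members of $A(d^-)$ and at least $4k$ members of $B(d^+)$. Split them into two sets of consecutive discs, each with at least $2k$ members of $B(d^+)$. One of the two, $I^-$, has at least $2k\ge k+1$ members of $A(d^-)$. Call the other $I^+$.

Remove $I^+$ and $I^-$ in the order in which they occur. For $I^+$ use direction $b$ for $j$ discs and $d^+$ for the rest. For $I^-$ use direction $a$ for $k-j$ discs and $d^-$ for the rest. Finally remove the first $j$ discs of $J$ in direction $d^+$, and the other $k-j$ in direction $d^-$. Then $n^\pm=|I^\pm|$ for every $j$, and the claim has been used twice.
\end{proof}

\begin{lemma}\label{lem:reservoir}
Let $(S,T)$ have size $n$, and suppose that $m=\lfloor n/(12^r(r+1))\rfloor\ge1$. There are $S'\subseteq S$ and $T'\subseteq T$ of size $m$ such that any relaxed plan for $(S',T')$ with gain $g$ yields a plan for $(S,T)$ with at most $2n-g+2r$ moves.
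\end{lemma}
\begin{proof}
Let $d_1,\dots,d_r$ be the net directions in angular order. For $i=1,\dots,r-1$, apply Lemma~\ref{lem:switch} to what is left of $S$, with $a=d_i$, $b=d_{i+1}$, and $k=12^{r-1-i}(r+1)m\ge2m$. Let $j_i$ denote the value of $j$ in the $i$th application. This leaves $(r+1)m$ discs, regardless of the values $j_i$. Peel $m$ of them in each net direction, and let $S'$ be the remainder. We call all of this the \emph{first phase}.

Let $\nu(d)$ be the number of exits in direction $d$ in the first phase when every $j_i$ equals $m$. For each direction $d$ that occurs, peel $\nu(d)$ discs from $T$ in direction $d$, and let $T'$ be the remainder. The reverse of this process is the \emph{last phase}. It turns $T'$ into $T$ by entries.

Now take a relaxed plan for $(S',T')$. It has equally many exits and entries, at most $m$ of each. Let the \emph{charge} $q_i$ be its number of exits minus its number of entries in direction $d_i$. Put $Q_i=q_1+\dots+q_i$, so that $|Q_i|\le m$ and $Q_0=Q_r=0$. Run the first phase with $j_i=m+Q_i$, then the relaxed plan, then the last phase. The first phase now has $\nu(d_i)+Q_{i-1}-Q_i=\nu(d_i)-q_i$ exits in direction $d_i$. So in every direction the total number of exits equals the total number of entries. The first phase has at least $m$ exits in each net direction, and the last phase has none. Hence the entries can be matched bijectively to earlier exits in the same direction.

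It remains to replace each matched pair by two moves. Give each pair its own direction $u$, close enough to the common direction of the pair that both escapes remain possible. Park the disc at the point $\Lambda u$. As $\Lambda\to\infty$, the directions of the two segments tend to $u$, so no unparked disc blocks them. The directions $u$ are distinct, so each parked disc is at a distance proportional to $\Lambda$ from the segments of all other moves. For large $\Lambda$ we obtain a plan with at most $2(n-m)+2r+(2m-g)$ moves.
\end{proof}

\section{Aligned instances}\label{sec:aligned}

An instance is \emph{aligned} if, after a rotation, every vector $t-s$ from a start to a target has length at least $L_0$ and makes an angle of at most $\gamma$ with the positive $x$-direction.

\begin{lemma}\label{lem:align}
If $m$ is large enough, then any instance $(S',T')$ of size $m$ with $S'\subseteq S$ and $T'\subseteq T$ can be reduced to an aligned instance of size at least $m/2^{r+1}$ by peeling in net directions.
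\end{lemma}
\begin{proof}
For each net direction $d$ in turn, compare the medians of $\ip{\cdot}{d}$ on the two current sets. Keep the lower half of the set with the smaller median and the upper half of the other, rounding down. This is done by peeling in directions $d$ and $-d$. Afterwards $\ip{t-s}{d}$ is nonnegative for all pairs or nonpositive for all pairs. At the end, all vectors $t-s$ lie in one closed cone of angle $\gamma$.

Choose a net direction $d$ in this cone or within $\gamma$ of it. Then $\ip{t-s}{d}\ge|st|/2$ for all pairs. Peel $Z=(4L_0+1)^2+1$ more discs from each set in direction $d$. If a remaining pair had $|st|<L_0$, then all $Z$ starts just removed would lie within distance $2L_0$ of $t$. This is impossible by an area count.
\end{proof}

A relaxed plan for the aligned instance extends to $(S',T')$ with the same gain: the peeled starts exit at the beginning and the peeled targets are entered at the end. From now until Theorem~\ref{thm:main}, $(S,T)$ denotes an aligned instance of size $m$.

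Let $d_+$ and $d_-$ be net directions closest to the angles $5^\circ$ and $-5^\circ$. Links and chains, in $S$ and in $T$, now refer to the arc $\Gamma$ from $d_-$ to $d_+$. A line in direction $d_\pm$ through a start is at distance at least $L_0\sin4^\circ$ from every target, and vice versa. So targets never interfere with peeling $S$ in these directions, and starts never interfere with entries from the opposite directions.

We will empty $S$ in its $d_+$-order or its $d_-$-order, and fill $T$ in its $d_+$-order or its $d_-$-order. With these orders fixed, a pair $(s,t)$ is \emph{free at $s$} if no successor of $s$ blocks $st$. It is \emph{free at $t$} if no predecessor of $t$ blocks $st$, and it is \emph{free} if both hold. By Lemma~\ref{lem:link}, in the $d_-$-order of $S$ the only successor that can block is the upper partner of $s$, and in the $d_+$-order it is the lower partner. We call these the \emph{up-order} and the \emph{down-order} of $S$. The same lemma, applied to $-\Gamma$, shows that in the $d_+$-order of $T$ the only predecessor that can block is the upper partner of $t$, and in the $d_-$-order it is the lower partner. These are the up-order and the down-order of $T$.

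\begin{lemma}\label{lem:diagonal}
If for some choice of orders at least $\eta m^2$ pairs are free, then there is a relaxed plan with gain at least $\eta m/2$.
\end{lemma}
\begin{proof}
Number the starts $s_1,\dots,s_m$ and the targets $t_1,\dots,t_m$ in the chosen orders. For some $k$, at least $\eta m/2$ of the pairs $(s_i,t_{i+k})$ are free. Take these pairs by increasing $i$. Before treating a pair, let all remaining predecessors of $s_i$ exit, and fill all empty predecessors of $t_{i+k}$ by entries. Then move $s_i$ to $t_{i+k}$. Finish with exits and entries. Each free pair used saves one step.
\end{proof}

\begin{lemma}\label{lem:few}
If $S$ and $T$ have at most $m/100$ chains each, then there is a relaxed plan with gain at least $m/10$.
\end{lemma}
\begin{proof}
There are at least $0.98m^2$ pairs $(e,f)$ of a link $e$ of $S$ and a link $f$ of $T$. Each link of $T$ advances by more than $0.98$ in the direction of $e$, and $W(e)$ has width at most $1.1$. So $W(e)$ contains at most two discs of any chain of $T$, and at most three links of that chain have an endpoint in $W(e)$. The same holds with $S$ and $T$ exchanged. Hence for at least $0.92m^2$ pairs $(e,f)$, neither link has an endpoint in the window of the other.

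For such $e$ and $f$, let $s\in e$ and $t\in f$ be a closest pair of endpoints. By (W1), neither of the other two endpoints blocks $st$. Choose the up-order of $S$ if $e$ is the upper link of $s$, and the down-order otherwise. Choose the order of $T$ in the same way. Then $(s,t)$ is free. The pair $(s,t)$ and the two orders together determine $(e,f)$. So one of the four choices of orders has at least $0.23m^2$ free pairs, and Lemma~\ref{lem:diagonal} applies.
\end{proof}

Reversing time and rotating by $180^\circ$ exchanges the roles of $S$ and $T$. So we may now assume that $T$ has more than $m/100$ chains. Let $R$ be the set of their top discs. In the up-order of $T$, every pair $(s,t)$ with $t\in R$ is free at $t$.

\begin{lemma}\label{lem:dichotomy}
Let $m\ge125$ and $\mu=\lfloor m/125\rfloor$, and let $P$ be the last $\mu$ discs in the $d_+$-order of $S$. Either there is a relaxed plan with gain at least $\delta m/400$, or the following holds. There are a set $R'\subseteq R$ with $|R'|\ge\mu$, a target $o\in R'$, and a partition of $P$ into at most $5000\delta\mu$ subpaths of chains, called \emph{strands}, such that:
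\begin{enumerate}
\item[(i)] if $p$ and $q$ are neighbors on a strand, then $q$ blocks $po$ and $p$ blocks $qo$;
\item[(ii)] if $p$ has a neighbor on its strand and $t\in R'$, then the angle between $t-p$ and $o-p$ is at most $4/|po|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $s\in S$ \emph{trapped} for $t\in R$ if $s$ has an upper partner $s^+$, the disc $s^+$ blocks $st$, and $s$ blocks $s^+t$. If $s$ is not trapped for $t$, then $(s,t)$ is free at $s$ in the up-order of $S$, or $(s^+,t)$ is free at $s^+$ in the down-order. Suppose that at least $\delta m|R|$ pairs are untrapped. Then one of the two orders of $S$, together with the up-order of $T$, has at least $\delta m^2/200$ free pairs, and Lemma~\ref{lem:diagonal} gives the gain.

Suppose instead that fewer pairs are untrapped. For at least $0.9|R|$ targets in $R$, all but at most $10\delta m$ starts are trapped. Also, some start is trapped for at least $(1-\delta)|R|$ targets, and by (W2) these lie in a single window $W$. Let $R'$ consist of the targets with both properties. Then $|R'|\ge0.8|R|\ge\mu$. Let $u\in\Gamma$ be the direction of the slab $W$, and let $o$ and $o'$ minimize and maximize $\ip{\cdot}{u}$ on $R'$.

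Call a link of $S$ \emph{tight} if its lower disc is trapped for both $o$ and $o'$. The tight links partition $S$ into at most $20\delta m\le5000\delta\mu$ paths. A tight link has $o$ in its window, so it is within $1^\circ$ of vertical, and its upper disc precedes its lower disc in the $d_+$-order. Hence $P$ meets each of these paths in a subpath. These subpaths are the strands, and (i) holds.

For (ii), let $p$ be an endpoint of a tight link $e$, and let $\ell$ be the line through $p$ perpendicular to $e$. The segment $oo'$ lies in $W(e)$, hence within $1.1$ of $\ell$. Every $t\in R'$ is within $1.1$ of $oo'$, hence within $2.2$ of $\ell$. Furthermore $|pt|\ge\ip{t-p}{u}\ge\ip{o-p}{u}\ge0.99|po|$. So the angle is at most $\arcsin(2.23/|po|)+\arcsin(1.1/|po|)\le4/|po|$.
\end{proof}

\section{Concentric strands}\label{sec:strands}

We now assume the second outcome of Lemma~\ref{lem:dichotomy}, and construct a relaxed plan with gain at least $\mu/5$. The plan begins by peeling $S\setminus P$ in direction $d_+$, so that only $P$ is left.

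\subsection{Preliminaries}

Let $\rho(p)=|po|$, and let $\varphi(p)$ be the polar angle of $p$ about $o$, oriented to increase upwards. If $q$ is the neighbor above $p$ on a strand and $\rho=\rho(p)$, then
\begin{equation}\label{eq:step}
|pq|=1+O(\rho^{-2}),\qquad |\rho(q)-\rho(p)|\le1/\rho,\qquad \varphi(q)-\varphi(p)=1/\rho+O(\rho^{-3}).
\end{equation}
Indeed, $o\in W(pq)$ by (W2), so the angle between $q-p$ and $o-p$ has cosine between $0$ and $1.1/\rho$. Since $q$ blocks $po$, the product of $|pq|$ and the sine of this angle is less than $1$. This gives the first estimate. The condition $o\in W(pq)$ also says that $|\rho(q)^2-\rho(p)^2|<|pq|^2$, which gives the second. The third follows from the law of cosines.

Adjacent strands can be as close as $\sqrt3/2$, as in the hexagonal packing, which would leave no room for our moves. We first show that the curvature of the strands makes this rare. Put $M=H^6$. A disc $p$ is \emph{shallow} if some disc within distance $2$ of $p$, possibly $p$ itself, has fewer than $M$ discs above it or fewer than $M$ discs below it on its strand. It is \emph{crowded} if it has a \emph{witness}, that is, a disc $q$ on another strand with
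\[
|pq|\le2\qquad\text{and}\qquad|\rho(p)-\rho(q)|\le\sqrt3/2+H^3/\rho(p).
\]
A disc is \emph{bad} if it is shallow or crowded.

\begin{lemma}\label{lem:bad}
There are $O(\mu/H^3)$ bad discs.
\end{lemma}
\begin{proof}
Each strand causes $O(M)$ discs to be shallow, which gives $O(M\delta\mu)=O(\mu/H^3)$ in total. Cut the strands into $O(\mu/M+\delta\mu)=O(\mu/H^6)$ groups of at most $M$ consecutive discs. It suffices to show that each group has $O(H^3)$ discs that are crowded but not shallow.

Fix a group and a strand $Q$. Let $p_0$ be the lowest non-shallow disc of the group with a witness $q_0$ on $Q$. For $0\le i<M$, let $p_i$ and $q_i$ be the discs $i$ places above $p_0$ and $q_0$. Put $L=\rho(p_0)$, $D=\rho(q_0)-L$, and $h=L\varphi$. By~\eqref{eq:step}, $\rho(p_i)=L+O(M/L)$ and $\rho(q_i)=L+D+O(M/L)$. So $h$ increases by $1+O(M/L^2)$ per link along the first strand, and by $1-D/L+O(M/L^2)$ per link along $Q$. Since $M^2\le L$, the offsets $z_i=h(q_i)-h(p_i)$ satisfy
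\begin{equation}\label{eq:drift}
z_i=z_0-iD/L+O(1/L).
\end{equation}
In this region, two discs at distance $O(1)$ have squared distance $(\Delta\rho)^2+(\Delta h)^2+O(1/L)$.

Suppose that $p_i$ is not shallow and has a witness on $Q$. The disc of $Q$ closest to $p_i$ in the coordinate $h$ has $|\Delta h|\le1/2+O(1/L)$. It is $O(1)$ links away from the witness, so it has $|\Delta\rho|\le\sqrt3/2+O(H^3/L)$. Its distance from $p_i$ is at least $1$, and therefore
\[
|\Delta h|=1/2+O(H^3/L)\qquad\text{and}\qquad|\Delta\rho|\ge\sqrt3/2-O(1/L).
\]
This disc is also $O(1)$ links away from $q_i$. Hence $z_i$ is within $O(H^3/L)$ of $1/2+\mathbb Z$. Applied to $i=0$, the same argument gives this property for $z_0$, and also $|D|>0.8$. As $|iD/L|\le2M/L$ is tiny, \eqref{eq:drift} forces $i=O(H^3)$.

The same estimates show that every strand containing a witness of a non-shallow disc of the group passes within distance $3$ of the lowest disc of the group. So only $O(1)$ strands $Q$ have to be considered.
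\end{proof}

\paragraph{Boxes.}
Tile the plane by a grid of half-open, axis-parallel \emph{boxes} of width $K$ and height $H$. The \emph{margin} of a box consists of its points within distance $50$ of a vertical side or within distance $10K$ of a horizontal side. This is an $O(1/K)$ fraction of its area, so we can place the grid such that $O(\mu/K)$ discs lie in margins. A box is \emph{good} if it contains a disc outside its margin and no bad disc is within distance $H$ of it. A disc is \emph{inner} if it lies in a good box, outside the margin. A bad disc spoils boxes of total area $O(H^2)$. By Lemma~\ref{lem:bad}, at least $0.99\mu$ discs are inner.

Consider a good box, and let $U$ be the set of points within distance $H$ of it. Let $L$ be the distance from its center to $o$, and put $\eps=H^2/L$. We use local coordinates $(X,Y)$ with the origin at the center and the $X$-axis pointing to $o$. Because $\gamma\le H^{-2}$, on $U$ they differ by less than $0.01$ from the global coordinates $(x,y)$ translated to the same origin.

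\begin{lemma}\label{lem:model}
Number the strands that meet $U$ from left to right. There are reals $X_j,Y_j$ such that strand $j$ has consecutive discs
\[
p_{i,j}=(X_j,\,Y_j+i)+O(\eps),\qquad i\in\mathbb Z,\quad|Y_j+i|\le3H,
\]
these include all discs in $U$, and
\begin{equation}\label{eq:model}
|Y_{j+1}-Y_j|\le\tfrac12,\qquad X_{j+1}-X_j\ge\tfrac{\sqrt3}{2}+\tfrac12H\eps .
\end{equation}
\end{lemma}
\begin{proof}
No disc in $U$ is shallow, so each of these strands extends at least $M$ links in both directions. Within distance $10H$ of the origin, the direction to $o$ deviates from the $X$-axis by $O(H/L)$. There each link of a strand equals $(0,1)+O(H/L)$, and summing $O(H)$ links gives the positions. A strand cannot return to $U$, since $\varphi$ is monotone along it. Each $Y_j$ may be changed by an integer, so the first inequality can be arranged.

For the second, we may assume that $X_{j+1}-X_j\le1$. Take a disc $p\in U$ on strand $j$, and a disc $q$ on strand $j+1$ with $|pq|\le2$. Since $p$ is not crowded, their values of $\rho$ differ by more than $\sqrt3/2+H^3/\rho(p)$. Now use that $\rho=L-X+O(\eps)$ and $H^3/L=H\eps$.
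\end{proof}

The discs $p_{i,j}$ with a fixed $i$ form \emph{row} $i$. The term $H\eps/2$ in~\eqref{eq:model} dominates every $O(\eps)$ error. In particular, each segment $p_{i,j}p_{i,j+1}$ has a slope angle strictly between $-30^\circ$ and $30^\circ$.

\subsection{Cutting out blocks}

In each good box we isolate a set of discs, its \emph{block}, and all other discs of $P$ exit. To define the block, put $X^*=K/2-30$ and distinguish two cases.
\begin{itemize}
\item[(a)] Some $X^\circ$ with $|X^\circ-X^*|\le8$ satisfies $|X_j-X^\circ|\ge2$ for all $j$. We let the \emph{trench} be empty, and call the strands with $X_j<X^\circ$ \emph{left strands}.
\item[(b)] Otherwise we put $X^\circ=X^*$ and choose a strand $\kappa$ with $|X_\kappa-X^*|<2$. The trench consists of the strands with $|X_j-X^*|\le10$. It includes strands $\kappa-1$ and $\kappa+1$, since (a) fails. The left strands are those with $j<\kappa$.
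\end{itemize}
The block consists of the discs of the box that lie on left strands outside the trench and are not removed in Step~1 below. It will contain all inner discs of the box.

In case (b), row $i$ is a \emph{cap} if the path $p_{i,\kappa-1},p_{i,\kappa},p_{i,\kappa+1}$ is straight or turns clockwise. It is a \emph{cup} if the path is straight or turns counterclockwise. In case (a), every row counts as a cap. There are four classes of rows: even caps, odd caps, even cups, and odd cups. One class contains at least a quarter of the inner discs of the box, and we call its rows \emph{fixed}. We assume that they are caps; otherwise top and bottom are exchanged in the treatment of this box.

We process the columns of the grid from left to right. On reaching the column $x_0\le x<x_0+K$, we maintain the following invariant. Every disc that started to the left of the column has exited or belongs to a block. These blocks lie left of $x=x_0-19$, at distance at least $19$ from all horizontal grid lines. No other disc has moved.

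Consequently, the line $x=x_0-10$ is unblocked, and so are the horizontal grid lines to the left of it. A disc on the former line can move to a grid line. From there it can move far to the left and exit. We perform four steps in the column, each in all good boxes before the next begins.

\paragraph{Step 1: wedges.}
For each horizontal side of a good box, at height $y_0$ say, remove the discs of the column that satisfy
\[
|y-y_0|\le20+2(x_0+K-x).
\]
Take them strand by strand from left to right. Each moves directly away from $o$ until it reaches $x=x_0-10$, and then leaves as just described.

\begin{lemma}\label{lem:wedge}
The moves of Step 1 are unblocked.
\end{lemma}
\begin{proof}
The wedge lies in $U$. During the first move of a disc $p$, its height changes by less than $0.01$. So a blocking disc $q$ differs from $p$ in height by less than $1.1$. If $q$ is on a strand further right, then $p$ moves away from it. If $q$ is on the same strand, it is a neighbor of $p$, and $o\in W(pq)$ again shows that $p$ moves away from it. If $q$ is on a strand further left, then its $x$-coordinate is smaller by at least $0.8$. Then either $q$ lies in the wedge and is already gone, or it started left of the column and is excluded by the invariant.
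\end{proof}

Now the horizontal sides of good boxes are unblocked for $x\le x_0+K-2$. A disc that reaches such a point can move far to the left and exit. The remaining discs of a good box are at distance more than $20$ from its horizontal sides. The wedges miss all inner discs.

\paragraph{Step 2: shifting rows.}
Define $\lambda_i=1$ if row $i$ is fixed. Otherwise let $\lambda_i=1+H/L^2$ for even $i$, and $\lambda_i=1+2H/L^2$ for odd $i$. No two fixed rows are adjacent, so adjacent rows have different values. Take the remaining discs of the box on left strands, strand by strand from left to right. Move each disc $p$ of a non-fixed row $i$ to $o+\lambda_i(p-o)$. The displacement is between $0.99H/L$ and $3H/L$. This is $O(\eps)$, so the description in Lemma~\ref{lem:model} remains valid.

\begin{lemma}\label{lem:shift}
The moves of Step 2 are unblocked.
\end{lemma}
\begin{proof}
Let $p$ be the moving disc and $q$ a disc within distance $1.1$ of it. Suppose first that they are neighbors on a strand. Let $p$ and $q$ also denote their original positions, and put $v=q-p$. Since $o\in W(pq)$, we have $\ip{p-o}{v}<0<\ip{q-o}{v}$. Thus for all $\lambda,\lambda'\ge1$,
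\[
\ip{\lambda'(q-o)-\lambda(p-o)}{v}\ge|v|^2 .
\]
So their distance never drops below $|v|\ge1$.

If $p$ and $q$ are on different strands and in different rows, then by~\eqref{eq:model} their distance is at least $1+H\eps/3-O(\eps)>1$ at all times. If $q$ is the right neighbor of $p$ in its row, then $p$ moves away from it. If $q$ is the left neighbor, it has already been scaled by the same factor $\lambda_i$. During the move their distance decreases monotonically to $\lambda_i$ times its original value.
\end{proof}

\paragraph{Step 3: the trench.}
In case (b), remove the remaining discs of the box that lie in the trench, row by row from the top. In row $i$, take strand $\kappa$ first, then strands $\kappa-1,\kappa-2,\dots$, and then strands $\kappa+1,\kappa+2,\dots$. Each disc $p_{i,j}$ first moves a distance of $4$ at an angle $\psi$ to the $X$-axis. We take $\psi=60^\circ$ if $j<\kappa$, and $\psi=120^\circ$ if $j>\kappa$. For $j=\kappa$ the disc moves upwards, perpendicular to $p_{i,\kappa}p_{i,\kappa+1}$, so that $60^\circ\le\psi\le120^\circ$. The disc then moves in the $Y$-direction to the top side of the box, and leaves along that side.

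\begin{lemma}\label{lem:trench}
The moves of Step 3 are unblocked.
\end{lemma}
\begin{proof}
Let $p=p_{i,j}$ be the moving disc. Let $q=p_{i',j'}$ be another disc still present, and write $q-p=(\xi,\zeta)$. For the first move only discs within distance $5$ of $p$ matter. Those in the trench have $i'\le i$. Those on the strand of $p$ lie below $p$, and $p$ moves away from them. We use two facts and their mirror images.

\emph{If $j'<j$, then $q$ does not block the ray from $p$ at angle $60^\circ$.} A blocking disc is at distance at least $1$ from $p$, so its closest point on the ray is not $p$. It is thus obtained from a point of the ray by a perpendicular displacement of length less than $1$, which gives $\xi>-\sqrt3/2$. But~\eqref{eq:model} gives $\xi<-\sqrt3/2$.

\emph{If $j'>j$, $i'\le i$ and $(i',j')\ne(i,j+1)$, then $q$ blocks no ray from $p$ at an angle in $[60^\circ,120^\circ]$.} The function $\frac{\sqrt3}{2}\xi-\frac12\zeta$ is $1$-Lipschitz and is nonpositive on these rays. By~\eqref{eq:model}, its value at $q$ is at least
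\[
(j'-j)\Bigl(\tfrac12+\tfrac{\sqrt3}{4}H\eps\Bigr)+\tfrac12(i-i')-O(\eps)\ \ge\ 1 .
\]

Let $j<\kappa$. The first fact covers the strands to the left of $p$. The second covers the trench strands to its right, because $p_{i,j+1}$ is gone. The strands to the right of the trench are out of reach. The case $j>\kappa$ is symmetric.

Let $j=\kappa$. The strands outside the trench are out of reach, and the second fact and its mirror image leave only $p_{i,\kappa\pm1}$. The move is perpendicular to $p\,p_{i,\kappa+1}$, so $p_{i,\kappa+1}$ does not block it. Let $\theta_1$ and $\theta_2$ be the slope angles of $p_{i,\kappa-1}p$ and $p\,p_{i,\kappa+1}$. If $\theta_1\ge\theta_2$, then the move makes an angle of at least $90^\circ$ with $p_{i,\kappa-1}-p$, and we are done. This covers the fixed rows, which are caps and have not moved.

Suppose then that row $i$ is not fixed and $\theta_1<\theta_2$. By Lemma~\ref{lem:model}, the difference $\theta_2-\theta_1$ is the same in all rows up to $O(\eps)$. Some row is a cap, so $\theta_2-\theta_1=O(\eps)$. If $p_{i,\kappa-1}$ is still present, then Step~2 has increased its distance from $p$ to at least $1+H/(2L)$. Its distance from the ray is therefore at least
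\[
\Bigl(1+\frac{H}{2L}\Bigr)\bigl(1-O(\eps^2)\bigr)\ge1,
\]
because $\eps^2=H^4/L^2$ is much smaller than $H/L$.

The second move starts at an offset $(\xi_0,\zeta_0)$ from $p$ with $|\xi_0|\le2$ and $\zeta_0>3.4$. It has $|X-X^*|\le8+O(\eps)$, so it avoids the strands outside the trench. A trench disc of the box at horizontal distance less than $1$ from it is at most three strands away from $p$ and has $i'\le i$. Such a disc has $\zeta\le3/2+O(\eps)$, so it lies more than $1$ below the start of the move. Discs outside the box are kept away by the wedges.
\end{proof}

In both cases (a) and (b), the part of the line $X=X^\circ$ inside the box is now unblocked. The block lies at least $1.9$ to its left. Every other remaining disc of the box lies at least $1.9$ to its right.

\paragraph{Step 4: the rest of the column.}
Remove the remaining discs of the column that belong to no block, by increasing $x$-coordinate. Each first moves horizontally to the left, so only a disc of a block could obstruct it. A disc in a good box stops on the line $X=X^\circ$, moves along this line to the top side, and leaves. A disc in any other box moves to $x=x_0-10$ and leaves. It passes all blocks of the column at distance at least $19$.

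This restores the invariant. When all columns are done, only the blocks remain, at mutual distance at least $18$. Every other disc of $P$ has taken at most five steps, including its exit.

\subsection{Moving the blocks to their targets}

In the next lemma, $p$, $q$ and $\rho$ refer to the current positions.

\begin{lemma}\label{lem:ship}
Let $p$ and $q$ be distinct discs of blocks with $\rho(p)\le\rho(q)$, and let $t\in R'$. Then $q$ does not block $pt$.
\end{lemma}
\begin{proof}
Suppose that it does. Then $q-p$ has a positive component along $t-p$, and a perpendicular component of less than $1$. If $|pq|\ge1.2$, the angle between $q-p$ and $t-p$ is less than $57^\circ$. Both $t-p$ and $o-q$ are within $1^\circ$ of the positive $x$-direction, so $\ip{q-p}{o-q}>0$. This gives $\rho(p)>\rho(q)$, a contradiction.

Hence $|pq|<1.2$, and the two discs are in the same block. Let $L$ be the parameter of its box. The angle between $t-p$ and $o-p$ is at most $5/L$ by Lemma~\ref{lem:dichotomy}(ii), since moving $p$ away from $o$ can only decrease it. So the component $\xi$ of $q-p$ in the direction of $o-p$ is at least $-6/L$, and
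\[
0\le\rho(q)-\rho(p)\le-\xi+\frac{|pq|^2}{2\rho(p)}\le\frac7L .
\]
If $p$ and $q$ are on different strands, their values of $\rho$ differ by at least $0.8$. Otherwise they are neighbors on a strand, and their factors $\lambda_i$ differ by at least $H/L^2$. By~\eqref{eq:step}, their values of $\rho$ then differ by at least $H/(2L)$. Both cases contradict the displayed bound.
\end{proof}

\begin{lemma}\label{lem:strands}
In the second outcome of Lemma~\ref{lem:dichotomy}, there is a relaxed plan with gain at least $\mu/5$.
\end{lemma}
\begin{proof}
After the blocks have been cut out, fill $T$ in its up-order. Whenever the next target is in $R'$ and a block disc remains, move the remaining block disc with the smallest $\rho$ to that target. Fill every other target by an entry from direction $-d_+$. Since $|R'|\ge\mu$, all block discs are used.

By Lemma~\ref{lem:ship}, no block disc obstructs these moves. No filled target does either. Indeed, the direction of each move lies in $\Gamma$, so by Lemma~\ref{lem:link} only the upper partner of its target could block it, and targets in $R'$ have none. The entries are valid because every block disc is within distance $1$ of its start.

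Charge one entry to each disc that exits. A disc of $S\setminus P$ then costs two steps. A block disc costs one step if its row is fixed, and two otherwise. Any other disc of $P$ costs at most six steps. At least $0.99\mu/4$ block discs lie in fixed rows, and at most $0.01\mu$ discs of $P$ lie outside the blocks. So the gain is at least $0.99\mu/4-0.04\mu\ge\mu/5$.
\end{proof}

We can now combine the three sections.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. For every $n\ge1$ and any two packings $S$ and $T$ of $n$ unlabeled congruent discs in the plane, $S$ can be turned into $T$ by at most $(2-c)n$ collision-free straight-line moves.
\end{theorem}
\begin{proof}
Let $n$ be large. Lemmas~\ref{lem:reservoir} and~\ref{lem:align} give an aligned instance of size $m\ge c_1n$, where $c_1>0$ depends only on $r$. A relaxed plan for it with gain $g$ yields a plan for $(S,T)$ with at most $2n-g+2r$ moves.

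If both sides of the aligned instance have at most $m/100$ chains, then Lemma~\ref{lem:few} gives $g\ge m/10$. Otherwise Lemmas~\ref{lem:dichotomy} and~\ref{lem:strands} give $g\ge\min\{\delta m/400,\ m/1250\}=\delta m/400$. Thus $(2-c_1\delta/800)n$ moves suffice for all $n\ge n_0$, where $n_0$ is an absolute constant. For $n<n_0$, the bound $2n-1$ of Abellanas et al.~\cite{coins} is at most $(2-1/n_0)n$. Take $c=\min\{c_1\delta/800,\ 1/n_0\}$.
\end{proof}

\section{Conclusion}

We have shown that two moves per disc are not asymptotically necessary for unlabeled congruent discs in the translation model. Together with the construction of Dumitrescu and Jiang~\cite{dj}, this places the worst-case number of moves between $\lfloor5n/3\rfloor-1$ and $(2-c)n$.

The best constant remains open, and our value of $c$ is far too small to suggest an answer. The largest loss occurs in Lemmas~\ref{lem:reservoir} and~\ref{lem:align}, each of which discards a constant fraction of the discs for every net direction. Can this be avoided, and is $5n/3$ the truth?

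Our plans park discs very far away. It would be interesting to know whether a constant fraction of the moves can still be saved in a workspace that is only slightly larger than the two packings. Finally, the argument relies on the fact that links form paths. For balls in three dimensions they can form two-dimensional sheets, and we do not know whether $(2-c)n$ moves suffice there.

\end{document}
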